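\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title{Nodal deformations of canonical $3$-fold singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14B07, 14J30; Secondary 14J32, 32S30}
\keywords{Deformation theory, canonical singularities, nodes, isogenies}

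\begin{abstract}
We determine the maximal number of nodes in a deformation of a weighted homogeneous $3$-fold hypersurface singularity with a simple elliptic coordinate section, such as $x^3+y^3+z^3+w^n$. The spectral bound is always attained. The nodes are produced by isogenies of elliptic curves. We also construct a degeneration of nodal Calabi--Yau $3$-folds which has constant intersection cohomology, but has no terminal limit after any base change.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties and germs are defined over $\C$. A \emph{node} is an ordinary double point of a $3$-fold.

\begin{defn}
Let $X$ be a germ of an isolated $3$-fold hypersurface singularity. Let $N(X)$ be the largest $n$ such that the semi-universal deformation of $X$ has fibers with $n$ nodes arbitrarily close to the central fiber. Let $\mu(X)$ be the Milnor number, let $\sigma(X)$ be the second Betti number of the link, and put
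\[
\delta(X):=\tfrac12\bigl(\mu(X)+\sigma(X)\bigr).
\]
For a smooth germ, all these numbers are zero.
\end{defn}

A Calabi--Yau or weak Fano $3$-fold with Gorenstein terminal singularities can be deformed to one with only nodes (\cite{NS}, \cite{Mi}). Gross \cite{Gr} treated isolated canonical complete intersection singularities, and Sano \cite{San} treated weak $\Q$-Fano $3$-folds. Behind these results is the local question of how many nodes a given singular point is worth. One always has $N(X)\le\delta(X)$. For a terminal singularity, nodes can be obtained from the simultaneous resolution of Du Val singularities. For a non-terminal one this method is not available, and a deformation of a crepant resolution keeps exceptional divisors.

We answer the question for singularities with a simple elliptic section. Recall from \cite{Sai} that a simple elliptic hypersurface singularity of type $\tilde E_l$ is an isolated singularity defined by a weighted homogeneous polynomial $f_0(x,y,z)$ of degree $d$ as in the following table. The number $h$ is the Coxeter number of $E_l$.
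\[
\begin{array}{c|c|c|c|l}
l&\text{weights of }x,y,z&d&h&k_0,\ldots,k_l\\ \hline
6&1,1,1&3&12&3,2,2,2,1,1,1\\
7&2,1,1&4&18&4,3,3,2,2,2,1,1\\
8&3,2,1&6&30&6,5,4,4,3,3,2,2,1
\end{array}
\]

Our main theorem is as follows.

\begin{thm}\label{thm:main}
Give $x,y,z$ the weights in the table and give $w$ the weight $r/a$, where $r,a$ are coprime positive integers. Let $X=(f(x,y,z,w)=0)$ be an isolated singularity such that $f$ is weighted homogeneous of degree $d$ and $f(x,y,z,0)$ is simple elliptic. Then $\sigma(X)=\#\{i\mid r\text{ divides }k_i\}-1$, and
\[
N(X)=\begin{cases}\delta(X)&\text{if }r\ge2,\\ \delta(X)-1=ha-2&\text{if }r=1.\end{cases}
\]
\end{thm}

These singularities are canonical, and they are not terminal if $a\ge r$. For example, for every $n\ge2$ we obtain
\begin{align*}
N(x^3+y^3+z^3+w^n)&=4(n-1)+\epsilon,&\epsilon&=0,2&&\text{for }\gcd(n,3)=1,3,\\
N(x^2+y^4+z^4+w^n)&=\tfrac92(n-1)+\epsilon,&\epsilon&=0,\tfrac32,\tfrac52&&\text{for }\gcd(n,4)=1,2,4,\\
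N(x^2+y^3+z^6+w^n)&=5(n-1)+\epsilon,&\epsilon&=0,1,2,3&&\text{for }\gcd(n,6)=1,2,3,6.
\end{align*}
For $n=d$ the values are $10,16,28$. They are realized by three classical Fano $3$-folds: the Segre cubic, the double solid branched along a Kummer quartic, and the $28$-nodal double Veronese cone (cf.\ \cite{ACPS}). Theorem \ref{thm:main} places these numbers in infinite series.

The standard upper bound for the number of nodes is the spectral bound of Varchenko \cite{Va} and Steenbrink \cite{St}. See \cite{Kl} for recent work on nodal deformations of ordinary multiple points. The value in Theorem \ref{thm:main} is the number of spectral numbers of $f$ in $(1,2]$ if $r\ge2$, and in $(1+\frac1{ad},2+\frac1{ad})$ if $r=1$. Thus the spectral bound is attained in every case.

Without homogeneity, we determine $N(X)$ up to an absolute constant. We also show that the assumption on the section is a natural one.

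\begin{thm}\label{thm:general}
\begin{enumerate}
\item[(i)] Let $X$ be an isolated $3$-fold hypersurface singularity which has a simple elliptic hyperplane section. Then
\[
\tfrac12\mu(X)-2\le N(X)\le\tfrac12\mu(X)+5.
\]
\item[(ii)] Let $S=(g(x,y,z)=0)$ be a weighted homogeneous isolated singularity and $X_n:=(g+w^n=0)$. Then $N(X_n)/\mu(X_n)$ tends to $1/2$ as $n\to\infty$ if and only if $S$ is log canonical.
\end{enumerate}
\end{thm}

For a plane curve singularity, the analogue of $\delta$ is the usual delta invariant, and a deformation with $\delta$ ordinary double points has a simultaneous normalization (\cite{Te}). By Theorem \ref{thm:main}, a $3$-fold singularity can lose all its crepant divisors in a deformation with $\delta$ nodes. This already happens for quintics.

\begin{thm}\label{thm:quintic}
There is a family $\mathcal X\to T$ of quintic $3$-folds over a smooth pointed curve $(T,0)$ with the following properties.
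\begin{enumerate}
\item[(i)] For $t\ne0$, the fiber $X_t$ has $12$ nodes and no other singularities. The fiber $X_0$ has a unique singular point, which is canonical and not terminal.
\item[(ii)] The groups $IH^*(X_t,\Q)$ form a constant local system on a neighborhood of $0$, including $t=0$, and these fibers are $\Q$-factorial.
\item[(iii)] After any finite base change, the family over $T\setminus\{0\}$ has no flat projective $\Q$-Gorenstein extension with a terminal central fiber.
\end{enumerate}
\end{thm}

We do not obtain the exact value of $N(X)$ in Theorem \ref{thm:general}(i), and we do not treat cusp sections. Our results concern Gorenstein singularities, so they do not settle the $\Q$-smoothing problem for the $A_{1,2}/4$-singularities left in \cite{San}.

\subsection{Comments on the proof}
We regard $X$ as an arc in the base $\B$ of the semi-universal deformation of its hyperplane section. Nodes correspond to points where a nearby arc is tangent to the discriminant $\Delta$.

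Looijenga and M\'erindol described $\B$ as a Weyl group quotient of a cone over a power of an elliptic curve $E$. We observe that an isogeny $E'\to E$ therefore induces a finite map $\Phi\colon\B'\to\B$ such that
\[
\Phi^*\Delta=\Delta'+2G.
\]
If we compose an arc with $\Phi$, every new intersection with the discriminant is a tangency. This reduces the existence part of Theorem \ref{thm:main} to the case $a=1$, where $X$ is a cDV singularity or a cone over a del Pezzo surface. The map $\Phi$ is an elliptic analogue of the folding polynomials which Chmutov \cite{Ch} used to construct surfaces with many nodes.

\section{Nodes and arcs}

In this section, we express $N(X)$ in terms of arcs and compute it for cDV singularities.

\subsection{Preliminaries on arcs}
We use the standard facts on vanishing cycles, versality and discriminants in \cite{AGV} and \cite{Lo3}.

\begin{lem}\label{lem:basic}
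Let $X$ be an isolated $3$-fold hypersurface singularity.
\begin{enumerate}
\item[(i)] We have $N(X)\le\delta(X)$.
\item[(ii)] If arbitrarily small deformations $X_t$ of $X$ satisfy $\sum_{p}N(X_t,p)\ge n$, then $N(X)\ge n$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $M$ be the Milnor fiber. The intersection form on $H_3(M,\Q)$ is skew-symmetric, and its radical has dimension $\sigma(X)$. The vanishing cycles of the nodes of a nearby fiber are disjoint spheres and are part of a basis. Hence they span an isotropic subspace whose dimension is the number of nodes. This proves (i). Statement (ii) follows from the openness of versality.
\end{proof}

Let $S$ be an isolated surface singularity in $\C^3$, and let $\{S_\beta\}_{\beta\in\B}$ be its semi-universal deformation. Let $\Delta\subset\B$ be the discriminant, which is a reduced divisor. Let $\Delta^\circ\subset\Delta$ be the smooth dense open subset over which $S_\beta$ has exactly one singular point, of type $A_1$.

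An \emph{arc} is a holomorphic map $\gamma$ from a disk with coordinate $w$ to $\B$, whose image is not contained in $\Delta$. The total space $X_\gamma$ of the induced family has isolated singularities. The L\^e--Greuel formula gives
\begin{equation}\label{eq:LG}
\ord_{0}\gamma^*\Delta=\sum_{p\in\operatorname{Sing}S_{\gamma(0)}}\bigl(\mu(X_\gamma,p)+\mu(S_{\gamma(0)},p)\bigr).
\end{equation}
If $\gamma(0)=0$, we regard $X_\gamma$ as a germ at the origin. Every isolated $3$-fold singularity with hyperplane section $S$ is of this form.

\begin{defn}
An arc is \emph{good} if it meets $\Delta$ only in $\Delta^\circ$, and each local intersection number is $1$ or $2$. We call these points \emph{simple contacts} and \emph{double contacts} respectively. For an arc $\gamma$ with $\gamma(0)=0$, let $\ell(\gamma)$ be the smallest $\ell$ such that, on a small disk, $\gamma$ is a uniform limit of good arcs with $\ell$ simple contacts.
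\end{defn}

At a contact of order $k$ with $\Delta^\circ$, the total space is locally $x^2+y^2+z^2=w^k$. Thus it is smooth at a simple contact and has a node at a double contact.

\begin{lem}\label{lem:ell}
If $\gamma(0)=0$, then $2N(X_\gamma)=\mu(X_\gamma)+\mu(S)-\ell(\gamma)$.
\end{lem}

\begin{proof}
By \eqref{eq:LG}, a good arc close to $\gamma$ with $\ell$ simple and $n$ double contacts satisfies $\ell+2n=\mu(X_\gamma)+\mu(S)$. We have to show that the largest possible $n$ is $N(X_\gamma)$.

Let $\gamma_\nu\to\gamma$ be good arcs with double contacts at $w_1,\ldots,w_n$. Replace $\gamma_\nu-\gamma$ by its remainder on division by $\prod(w-w_j)^3$. The new arcs still converge to $\gamma$, keep these double contacts, and lie in a finite dimensional family. Hence $n\le N(X_\gamma)$.

Conversely, let $(f_s=0)$ be the semi-universal deformation of $X_\gamma$, and put $w_\lambda:=w+\lambda_1x+\lambda_2y+\lambda_3z$. The level surfaces of $w_\lambda$ on $(f_s=0)$ form a deformation of $S$. By versality, it is induced by a map $\Gamma(w,s,\lambda)$ with $\Gamma(w,0,0)=\gamma(w)$. Take a small $s$ such that $(f_s=0)$ has $N(X_\gamma)$ nodes and is otherwise smooth. For a general small $\lambda$, the function $w_\lambda$ has only non-degenerate critical points on the smooth locus, cuts out an $A_1$-singularity at each node, and takes distinct values at all these points. Then $\Gamma(\cdot,s,\lambda)$ is a good arc with $N(X_\gamma)$ double contacts.
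\end{proof}

\begin{lem}\label{lem:position}
Let $G\subset\B$ be a reduced divisor which has no common component with $\Delta$, and let $Z\subset\B$ be an analytic subset of codimension at least $2$. Then every good arc is a limit of good arcs with the same numbers of simple and double contacts, which avoid $Z\cup\operatorname{Sing}(\Delta+G)$ and are transversal to $G$.
\end{lem}

\begin{proof}
Let $w_1,\ldots,w_n$ be the double contacts. By adding a small interpolation polynomial, we may assume that the arc is tangent to $\Delta$ at each $w_j$, and that these points of tangency lie outside $Z\cup G$. Now add $v\prod(w-w_j)^2$, where $v$ is a small constant vector. The resulting map of $(w,v)$ is a submersion for $w\ne w_j$. By Sard's theorem, a general $v$ has the required property.
\end{proof}

\subsection{cDV singularities}
The following proposition is the starting point of our construction. For $cA$ singularities it amounts to the classical statement on plane curves, and for singularities with a small resolution the argument is that of \cite{BKL}. We include a proof which covers all cases.

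\begin{prop}\label{prop:cDV}
If $X$ is an isolated cDV singularity, then $N(X)=\delta(X)$.
\end{prop}

\begin{proof}
Write $X=X_\gamma$, where the section $S$ is a Du Val singularity of rank $n$. By \cite{Br}, we have $\B=\mathfrak h/W$ for the Weyl group $W$ of $S$, and $\Delta$ pulls back to twice the sum of the mirrors in $\mathfrak h$. Let $c\in W$ be the monodromy of $\gamma$, let $m$ be its order, and put $e:=n-\dim\mathfrak h^c$.

We first check that $\sigma(X)=n-e$. Let $K$ and $K_0\subset K$ be the links of $X$ and $S$. Since $K_0$ is a rational homology sphere, we have $H_2(K,\C)\simeq H_2(K\setminus K_0,\C)$. The space $K\setminus K_0$ is fibered over a circle with fiber the Milnor fiber of $S$. By the Wang sequence, its second homology is $\mathfrak h/(c-1)\mathfrak h$.

By Lemmas \ref{lem:basic} and \ref{lem:ell}, it remains to show that $\ell(\gamma)\le e$. By \cite[Lemma 2]{Ca}, we can write $c=s_1\cdots s_e$ with reflections $s_j$. Let $D\subset\C^2$ be the union of the curves $w=jt^m$ for $j=1,\ldots,e$. The group $\pi_1(\C^2\setminus D)$ is generated by meridians $x_1,\ldots,x_e$, with the relations which say that $(x_1\cdots x_e)^m$ is central. Hence $x_j\mapsto s_j$ defines a normal, possibly disconnected, $W$-cover $\pi\colon C\to\C^2$.

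The sheaf $\mathcal E:=(\pi_*\mathcal O_C\otimes\mathfrak h)^W$ is reflexive, so it has a basis $v_1,\ldots,v_n$ near the origin. We regard its sections as multivalued maps to $\mathfrak h$. Near a smooth point of $D$, let $u^2=0$ be a reduced equation of $D$, and let the local monodromy be the reflection in a root $\alpha$. Then the sections of $\mathcal E$ are the maps
\begin{equation}\label{eq:local}
u\,\phi\,\alpha+\psi,
\end{equation}
where $\phi$ is a holomorphic function and $\psi$ is a holomorphic map to $\alpha^\perp$. Thus $\det(v_1,\ldots,v_n)^2$ is a reduced equation of $D$. Its restriction to $t=0$ has order $e$.

Let $\mathcal E_0$ be the $\C\{w\}$-module of bounded multivalued holomorphic maps from a punctured disk to $\mathfrak h$ with monodromy $c$. It has a basis $w^{\theta_i}\epsilon_i$, where the $\epsilon_i$ are eigenvectors of $c$ and $0\le\theta_i<1$. Since $c$ is real, we have $2\sum\theta_i=e$. By comparing determinants, we see that the $v_i|_{t=0}$ also form a basis of $\mathcal E_0$. Hence a lift of $\gamma$ can be written as $\sum a_i(w)v_i(w,0)$.

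For a small $t\ne0$ and general small constants $\eta_i$, consider the arc in $\mathfrak h/W$ given by $\sum(a_i(w)+\eta_i)v_i(w,t)$. By \eqref{eq:local}, it has a simple contact at each of the $e$ points $w=jt^m$. Away from these points, the $v_i$ form a basis of $\mathfrak h$. By Sard's theorem, the lift meets the mirrors there transversally and at general points, which gives double contacts. Thus $\ell(\gamma)\le e$.
\end{proof}

\section{Simple elliptic singularities and isogenies}

\subsection{Preliminaries on simple elliptic singularities}
Let $f_0$ be of type $\tilde E_l$. We choose weighted coordinates such that $f_0=x^2+g_4(y,z)$ if $l=7$, and $f_0=x^2+y^3+\lambda yz^4+\lambda'z^6$ if $l=8$. The Jacobian algebra of $f_0$ has a monomial basis $m_0=1,m_1,\ldots,m_{l+1}$, where $\deg m_i=d-k_i$ for $i\le l$ and $\deg m_{l+1}=d$. We take the $m_i$ independent of $x$ if $l=7,8$, and at most linear in $y$ if $l=8$. The semi-universal deformation is
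\[
f_0+s\,m_{l+1}+\sum_{i=0}^lb_im_i=0,\qquad (s,b)\in\B:=J\times\C^{l+1},
\]
where $J$ is a small disk. The group $\C^*$ acts on the family. It acts on $b_i$ with weight $k_i$ and fixes $s$. We have $\mu(f_0)=l+2$, and $\Delta$ is weighted homogeneous of degree $d(l+2)=2h$. The fiber over $(s,0)$ is a cone over an elliptic curve $E_s$. The period of $E_s$ identifies $J$ with an open subset of the upper half plane, and every elliptic curve occurs for a suitable $f_0$.

\begin{lem}\label{lem:low}
Let $\gamma=(s(w),b(w))$ be an arc with $\gamma(0)=0$. If $\ord b_i<k_i$ for some $i$, then $X_\gamma$ is smooth or cDV.
\end{lem}

\begin{proof}
An isolated double point whose quadratic part has rank at least $2$ is of type $cA$. We exclude this case and the smooth case.

If $l=6$, the quadratic part is non-zero and divisible by $w$, so it is a multiple of $w^2$. After completing the square, the cubic part is $f_0$. Hence $X_\gamma$ is of type $cD_4$.

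If $l=7$, the equation is $x^2+g(y,z,w)$, where $\mult g=3$ and the cubic part of $g$ is divisible by $w$. If this cubic is not a cube, then $X_\gamma$ is of type $cD$. Otherwise it is a multiple of $w^3$, and $X_\gamma$ is of type $cE_6$ since $g_4\ne0$.

If $l=8$, the equation is $x^2+y^3+yP(z,w)+R(z,w)$ with $\mult P\le3$ or $\mult R\le5$. A general section $w=\epsilon z$ is then a Du Val singularity.
\end{proof}

Let $Q$ be the root lattice of type $E_l$, normalized by $(\alpha,\alpha)=2$ for a root $\alpha$, and let $W$ be its Weyl group. Put $A_s:=E_s\otimes_{\Z}Q$. A root $\alpha$ defines a homomorphism $\alpha\colon A_s\to E_s$ by $e\otimes\lambda\mapsto(\alpha,\lambda)e$. There is an ample $W$-linearized line bundle $L$ on the family $\{A_s\}$ whose Chern class on $A_s$ is the tensor product of $(\ ,\ )$ and the intersection form of $E_s$. We normalize it so that $W$ acts trivially on its fibers over $0\in A_s$.

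Let $Y$ be the complement of the zero section in the total space of $L^{-1}$. Let $\tilde\B\supset Y$ be the corresponding family of affine cones over $J$. We shall use the following description of $\B$ by the period map.

\begin{fact}[{\cite{Lo1}, \cite{Lo2}, \cite[Th\'eor\`eme 6.1]{Me}}]\label{fact:L}
There is a $\C^*$-equivariant map $q\colon\tilde\B\to\B$ over $J$ which induces an isomorphism $\tilde\B/W\simeq\B$. If $v\in Y$ lies over $\xi\in A_s$, then the surface $S_{q(v)}$ has only Du Val singularities, and their configuration is that of the root system $\{\alpha\mid\alpha(\xi)=0\}$.
\end{fact}

Let $H\subset Y$ be the reduced divisor which is the union of the \emph{mirrors} $\alpha(\xi)=0$. The fixed locus of a reflection $s_\alpha$ on $A_s$ is $\ker\alpha$. It is connected, so $s_\alpha$ acts trivially on $L$ along it. No other non-trivial element of $W$ fixes a divisor of $Y$ pointwise. Since $Y/W$ is smooth, it follows that $q$ is \'etale on $Y\setminus H$ and
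\begin{equation}\label{eq:mirror}
q^*\Delta=2H\quad\text{on }Y.
\end{equation}

\subsection{The map induced by an isogeny}
Fix a positive integer $a$. The isogenies $\C/(\Z+a\tau\Z)\to\C/(\Z+\tau\Z)$ give a family of isogenies $E'_s\to E_s$ of degree $a$. Take the simple elliptic singularity of type $\tilde E_l$ with elliptic curve $E'_0$. After shrinking $J$, we have the corresponding objects $\B',\Delta',A'_s,L',Y',H',q'$ over $J$.

\begin{prop}\label{prop:Phi}
There is a finite map $\Phi\colon\B'\to\B$ over $J$ with the following properties.
\begin{enumerate}
\item[(i)] $\Phi(\lambda\cdot\beta)=\lambda^a\cdot\Phi(\beta)$ for $\lambda\in\C^*$ and $\beta\in\B'$.
\item[(ii)] $\Phi^*\Delta=\Delta'+2G$, where $G$ is a reduced divisor which has no common component with $\Delta'$.
\item[(iii)] $\Phi$ is \'etale over $\B\setminus\Delta$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\varphi\colon A'_s\to A_s$ be the induced $W$-equivariant isogeny. The line bundles $\varphi^*L$ and $(L')^{\otimes a}$ have the same Chern class. Their difference is a $W$-invariant element $\chi$ of $\Pic^0A'_s=\Hom(Q,E'_s)$. For each root $\alpha$, there is $\lambda\in Q$ with $(\alpha,\lambda)=1$, and then $\chi(\alpha)=\chi(\lambda-s_\alpha\lambda)=0$. Hence $\chi=0$. We obtain an isomorphism $\varphi^*L\simeq(L')^{\otimes a}$ over $J$. It is $W$-equivariant since both linearizations are trivial at the origin.

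Thus $v\mapsto v^{\otimes a}$ defines a finite \'etale $W$-equivariant map $\tilde\Phi\colon Y'\to Y$. It extends to a finite map of the cones and descends to $\Phi$. Properties (i) and (iii) follow from the construction.

Since $\tilde\Phi$ is \'etale, the divisor $\tilde\Phi^*H$ is reduced. It contains $H'$, so we can write $\tilde\Phi^*H=H'+H''$, where $H''$ is reduced, $W$-invariant, and has no common component with $H'$. The map $q'$ is \'etale at the general points of $H''$. Hence $H''=(q')^*G$ for a reduced divisor $G$. By \eqref{eq:mirror}, we have
\[
(q')^*\Phi^*\Delta=2H'+2H''=(q')^*(\Delta'+2G).
\]
This proves (ii).
\end{proof}

The following is the key step.

\begin{prop}\label{prop:key}
Let $\gamma'$ be an arc in $\B'$ with $\gamma'(0)=0$. Assume that the image of $\gamma:=\Phi\circ\gamma'$ is not contained in $\Delta$. Then $\ell(\gamma)\le\ell(\gamma')$.
\end{prop}

\begin{proof}
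Take good arcs $\gamma'_\nu\to\gamma'$ with $\ell(\gamma')$ simple contacts. Since $\Phi$ is finite, the set $Z:=\Phi^{-1}(\Delta\setminus\Delta^\circ)$ has codimension at least $2$. By Lemma \ref{lem:position}, we may assume that $\gamma'_\nu$ avoids $Z\cup\operatorname{Sing}(\Delta'+G)$ and is transversal to $G$.

The arcs $\Phi\circ\gamma'_\nu$ converge to $\gamma$ and meet $\Delta$ only in $\Delta^\circ$. By Proposition \ref{prop:Phi}(ii), a contact of $\gamma'_\nu$ with $\Delta'$ gives a contact of the same order, and an intersection with $G$ gives a double contact. There are no other contacts. Hence these arcs are good and have $\ell(\gamma')$ simple contacts.
\end{proof}

\begin{eg}
Let $l=6$ and let $a=n$ be prime to $3$. A general line in $\B'$ parallel to the $b_0$-axis meets $\Delta'$ in $8$ points and $\Phi^*\Delta$ in $8n$ points, counted with multiplicities. Hence it meets $G$ in $4(n-1)$ points. Its image under $\Phi$ defines an affine $3$-fold with $4(n-1)$ nodes, whose equation is $f_0+w^n$ plus terms of lower weight after rescaling $w$.
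\end{eg}

\begin{rem}
An equation of the form $w^n=f_0(x,y,z)$ is also attached to an isogeny of degree $n$ in another setting: it describes the center of a Sklyanin algebra (\cite{ST}). We do not use this relation.
\end{rem}

\subsection{Arcs of integral degree}

\begin{prop}\label{prop:four}
Let $\gamma(w)=w^k\cdot\beta(w)$, where $k$ is a positive integer and $\beta$ is an arc with $\beta(0)\notin\Delta$. Then $\ell(\gamma)=4$ and $N(X_\gamma)=hk-2$.
\end{prop}

\begin{proof}
We may assume that $\beta(0)$ lies over $0\in J$. Since $\ord_0\gamma^*\Delta=2hk$, the second equality follows from the first by \eqref{eq:LG} and Lemma \ref{lem:ell}.

\vspace{2mm}

\noindent(\textbf{Step 1}) We show that $\ell(\gamma)\le4$. Take $\Phi$ with $a=k$. By Proposition \ref{prop:Phi}(iii), we can write $\beta=\Phi\circ\beta'$, and then $\gamma(w)=\Phi(w\cdot\beta'(w))$. By Proposition \ref{prop:key}, we may assume that $k=1$.

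Lift $\beta$ to $Y$, and let $\xi(w)\in A_{s(w)}$ be the image of the lift. After an arbitrarily small change of $\beta$, we may assume that $\xi(0)$ is general. Fix a root $\alpha$ and consider the elliptic curve
\[
C_w:=\{\xi(w)+e\otimes\alpha\mid e\in E_{s(w)}\}.
\]
The reflection $s_\alpha$ acts on it by $e\mapsto-e-\alpha(\xi(w))$. The four fixed points are the points of $C_w\cap\ker\alpha$, and $s_\alpha$ acts trivially on the fibers of $L$ there. Since $L$ has degree $2$ on $C_w$, it descends to $\mathcal O(1)$ on $C_w/s_\alpha\simeq\mathbb P^1$. Hence $q$ induces a $\C^*$-equivariant map $\psi_w\colon\C^2\to\B$ from the cone over $\mathbb P^1$. We choose the coordinates on $\C^2$ holomorphically in $w$ so that $\psi_w(1,0)=\beta(w)$.

Since $\xi(0)$ is general, the curve $C_w$ meets the mirrors transversally and avoids their mutual intersections. By \eqref{eq:mirror}, an equation of $\Delta$ pulls back under $\psi_w$ to $P_wR_w^2$. Here $P_w$ and $R_w$ are binary forms of degrees $4$ and $h-2$ which depend holomorphically on $w$. Their product has distinct roots, all corresponding to points of $\Delta^\circ$, and it does not vanish at $(1,0)$.

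Put $\gamma_t(w):=\psi_w(w,t)$, so that $\gamma_0=\gamma$. After the substitution $w=tu$, the divisor $\gamma_t^*\Delta$ is given by
\[
t^{2h}P_{tu}(u,1)\,R_{tu}(u,1)^2=0.
\]
For small $t\ne0$, this has four simple zeros and $h-2$ double zeros, which account for all $2h$ zeros near the origin. Thus $\ell(\gamma)\le4$.

\vspace{2mm}

\noindent(\textbf{Step 2}) We show that $\ell(\gamma)\ge4$ for every $k$. Let $\Pi$ be the group of all lifts of elements of $W$ to the universal cover of $Y$. We have a monodromy homomorphism $\rho\colon\pi_1(\B\setminus\Delta)\to\Pi$. By \eqref{eq:mirror}, it sends each meridian of $\Delta$ to an involution.

Let $\zeta\in\pi_1(\B\setminus\Delta)$ be the class of an orbit of $S^1\subset\C^*$. It is central. Its image $\rho(\zeta)$ is the class of a fiber of the $\C^*$-bundle $Y$, which has infinite order since $\pi_2(A_s)=0$.

The boundary loop of a good arc close to $\gamma$ represents $\zeta^k$. Double contacts have trivial monodromy in $\Pi$. Hence $\rho(\zeta)^k$ is a product of $\ell(\gamma)$ involutions in the image of $\rho$. The number $\ell(\gamma)$ is even since $\ord_0\gamma^*\Delta$ is even, and it is not zero. If $\rho(\zeta)^k=s_1s_2$ with involutions $s_1,s_2$, then conjugation by $s_1$ inverts $\rho(\zeta)^k$. This is impossible for a central element of infinite order. Thus $\ell(\gamma)\ge4$.
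\end{proof}

\section{The maximal number of nodes}

\subsection{Proof of Theorem \ref{thm:main}}
We first compute $\sigma(X)$. Put $\omega:=r/a$. The ring $\C[x,y,z,w]/(f_x,f_y,f_z)$ is a free $\C[w]$-module with basis $m_0,\ldots,m_{l+1}$. The Jacobian algebra of $f$ is its quotient by the non-zero-divisor $f_w$, which has degree $d-\omega$.

The monodromy of $f$ is semisimple. The part of degree $e$ of the Jacobian algebra contributes the eigenvalue $\exp(2\pi\sqrt{-1}(e+d+\omega)/d)$, and $0\le e\le2d-2\omega$. Since $\sigma(X)$ is the multiplicity of the eigenvalue $1$, it is the dimension of the part of degree $d-\omega$. There is a monomial $w^jm_i$ of this degree if and only if $i\le l$ and $r$ divides $k_i$. Hence
\begin{equation}\label{eq:sigma}
\sigma(X)=\#\{i\mid r\text{ divides }k_i\}-1.
\end{equation}
This formula also holds when $X$ is smooth, that is, when $\omega=d$.

By graded coordinate changes and induction on the power of $w$, we can remove from $f-f_0$ the terms in the Jacobian ideal of $f_0$. Thus we may assume that
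\[
f=f_0+\sum_{r\mid k_i}c_i\,w^{ak_i/r}m_i.
\]
In other words, $X=X_\gamma$ for $\gamma(w)=w^{a/r}\cdot c$. Here $c$ lies in the linear subspace $B_r\subset\{0\}\times\C^{l+1}$ fixed by the $r$-th roots of unity. Since the singularity is isolated, we have $c\notin\Delta$.

Assume that $r=1$. Then $N(X)=ha-2$ by Proposition \ref{prop:four}. By \eqref{eq:LG} and \eqref{eq:sigma}, we have $\mu(X)=2ha-l-2$ and $\sigma(X)=l$. Hence $N(X)=\delta(X)-1$.

Assume that $r\ge2$, and let $\Phi\colon\B'\to\B$ be the map induced by an isogeny of degree $a$. Since $a$ is prime to $r$, Proposition \ref{prop:Phi}(i) shows that $\Phi(B'_r)\subset B_r$. These two spaces have the same dimension and $\Phi$ is finite, so $c=\Phi(c')$ for some $c'\in B'_r$. We have $c'\notin\Delta'$ by Proposition \ref{prop:Phi}(ii).

Put $\gamma'(w):=w^{1/r}\cdot c'$ and $X':=X_{\gamma'}$. Then $\gamma=\Phi\circ\gamma'$. The non-zero coordinates of $\gamma'$ have orders $k_i/r<k_i$, so $X'$ is smooth or cDV by Lemma \ref{lem:low}. By Proposition \ref{prop:key}, Lemma \ref{lem:ell} and Proposition \ref{prop:cDV}, we obtain
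\[
\ell(\gamma)\le\ell(\gamma')=\mu(X')+l+2-2\delta(X')=l+2-\sigma(X').
\]
The right-hand side of \eqref{eq:sigma} does not depend on $a$, so $\sigma(X')=\sigma(X)$. Lemma \ref{lem:ell} now gives $N(X)\ge\delta(X)$. The opposite inequality is Lemma \ref{lem:basic}(i). \qed

\subsection{Proof of Theorem \ref{thm:general}}
(i) Write $X=X_\gamma$ with $\gamma=(s(w),b(w))$. The upper bound follows from Lemma \ref{lem:ell} since $l+2\le10$.

Let $k$ be the largest integer such that $\ord b_i\ge kk_i$ for all $i$. If $k=0$, the lower bound follows from Lemma \ref{lem:low} and Proposition \ref{prop:cDV}. Assume that $k\ge1$. Write $\gamma(w)=w^k\cdot\beta(w)$ and consider the deformation
\[
\gamma_t(w):=(w-t)^k\cdot\beta(w).
\]
For small $t\ne0$, we have $\beta(t)\notin\Delta$. By Proposition \ref{prop:four}, the $3$-fold $X_{\gamma_t}$ has a singular point over $w=t$ with $N=hk-2$.

Over a neighborhood of $w=0$, the $3$-fold $X_{\gamma_t}$ is isomorphic to $X_\beta$. Its singular points are cDV. This follows from Fact \ref{fact:L} if $\beta(0)\ne0$, and from Lemma \ref{lem:low} and the maximality of $k$ if $\beta(0)=0$. The Milnor numbers of $S_{\beta(0)}$ add up to at most $l+2$. Hence \eqref{eq:LG} gives
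\[
\sum_p\mu(X_\beta,p)\ge\ord_0\beta^*\Delta-(l+2)=\mu(X)-2hk.
\]
By Lemma \ref{lem:basic}(ii) and Proposition \ref{prop:cDV}, we obtain
\[
N(X)\ge hk-2+\tfrac12(\mu(X)-2hk)=\tfrac12\mu(X)-2.
\]

\vspace{2mm}

\noindent(ii) We have $\mu(X_n)=(n-1)\mu(S)$. Let $\theta$ be the sum of the weights of $x,y,z$ divided by the degree of $g$. It is the smallest spectral number of $g$. The singularity $S$ is log canonical if and only if $\theta\ge1$, and then it is Du Val or simple elliptic (\cite{Sai}). In these cases $N(X_n)-\mu(X_n)/2$ is bounded, by (i), Proposition \ref{prop:cDV} and Lemma \ref{lem:ell}.

Assume that $\theta<1$. The spectral numbers of $X_n$ are the sums of a spectral number of $g$ and a number $j/n$ with $0<j<n$. They are symmetric about $2$. At most $\mu(S)$ of them are equal to $2$, and at least $(1-\theta)n-1$ of them are at most $1$. A node has the single spectral number $2$. By \cite{St}, the number of spectral numbers in $(1,2]$, summed over the singular points of a fiber, is upper semicontinuous. Hence
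\[
N(X_n)\le\tfrac12\bigl(\mu(X_n)+\mu(S)\bigr)-(1-\theta)n+1,
\]
and $\limsup N(X_n)/\mu(X_n)<1/2$. \qed

\section{A degeneration of Calabi--Yau $3$-folds}

In this section, we prove Theorem \ref{thm:quintic}.

\vspace{2mm}

\noindent(i) Let $X_0\subset\mathbb P^4$ be the quintic with the affine equation
\[
x^3+y^3+z^3+w^4+a_1x^5+a_2y^5+a_3z^5+a_4w^5=0,
\]
where the $a_i$ are general. Its only singular point is the origin, where it is isomorphic to $x^3+y^3+z^3+w^4=0$. This singularity is canonical, and it is not terminal since it is a triple point. By Theorem \ref{thm:main}, it has $\mu=24$, $\sigma=0$ and $N=12$.

Its Jacobian algebra is spanned by the monomials which divide $xyzw^2$. These have degree at most $5$, so the family of all quintics is versal at this point. Hence $X_0$ lies in the closure of the set of quintics with exactly $12$ nodes and no other singularities. We obtain $\mathcal X\to T$ by choosing a curve through $X_0$ whose general point lies in this set.

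\vspace{2mm}

\noindent(ii) All coefficients are rational. Let $U_t$ be the intersection of $X_t$ with a small closed ball around the origin, and let $V_t$ be the closure of its complement. The pairs $(V_t,\partial V_t)$ form a trivial fibration near $t=0$. The link $\partial U_0$ is a rational homology sphere, so $U_0$ has the intersection homology of a point. We show that the same holds for $U_t$ with $t\ne0$.

The space $U_t$ is obtained from the Milnor fiber $M$ by collapsing $12$ disjoint spheres to points. Their classes span a $12$-dimensional isotropic subspace $\Lambda\subset H_3(M)\simeq\Q^{24}$. The intersection form is non-degenerate, so $\Lambda^\perp=\Lambda$. From the exact sequence
\[
0\to H_3(U_t^{\rm sm})\to H_3(M)\to\Q^{12}\to H_2(U_t^{\rm sm})\to0,
\]
we obtain $H_2(U_t^{\rm sm})=0$ and $H_3(U_t^{\rm sm})=\Lambda$. We also have $H_1(U_t^{\rm sm})=0$, $H_3(U_t)=H_3(M)/\Lambda$, and $H_i(U_t)=0$ for $i>3$. Now $IH_i(U_t)$ is $H_i(U_t^{\rm sm})$ for $i<3$, the image of $H_3(U_t^{\rm sm})\to H_3(U_t)$ for $i=3$, and $H_i(U_t)$ for $i>3$. Hence it vanishes for all $i>0$.

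It follows that $IH^i(X_t)\simeq H^i(V_t,\partial V_t)$ for $i>0$ and all small $t$. This proves the constancy. Since $X_0$ is a rational homology manifold, the Lefschetz theorem gives
\[
H^2(X_t^{\rm sm})=IH^2(X_t)\simeq H^2(X_0)=\Q,
\]
and similarly $H^1(X_t^{\rm sm})=0$. Thus the divisor class group of $X_t$ has rank one, and $X_t$ is $\Q$-factorial.

\vspace{2mm}

\noindent(iii) We keep the notation $\mathcal X\to T$ after a base change. Suppose that $\mathcal X'\to T$ is a flat projective $\Q$-Gorenstein extension with a terminal central fiber $X'_0$. By inversion of adjunction, the pairs $(\mathcal X,X_0)$ and $(\mathcal X',X'_0)$ are plt near the central fibers.

After shrinking $T$, take a generator of $\mathcal O(K_{\mathcal X}+X_0)$. As a rational section of $\mathcal O(K_{\mathcal X'}+X'_0)$, it has divisor $mX'_0$ for some $m\in\Z$. Then $m$ is the log discrepancy of $X'_0$ with respect to $(\mathcal X,X_0)$, and $-m$ is that of $X_0$ with respect to $(\mathcal X',X'_0)$. Hence $m=0$. By the plt condition, $X'_0$ is the strict transform of $X_0$.

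Thus $\mathcal X$ and $\mathcal X'$ are isomorphic in codimension one. The generic fiber has Picard number one and the fibers are irreducible, so relatively ample divisors on the two families correspond up to a multiple. Both families are therefore the $\operatorname{Proj}$ of the same graded algebra. We obtain $X'_0\simeq X_0$, which is a contradiction since $X_0$ is not terminal. \qed

\end{document}
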